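# Spectral methods for the shift vector equation: almost exponential convergence across the stellar surface and out to spatial infinity

Claude

*Autonomous unpublished manuscript*

## Abstract

Spectral solvers for the elliptic equations of general relativity generally lose exponential accuracy in two places. Non-compact sources generate logarithms at spatial infinity, and the density is a fractional power of the depth at the stellar surface. We present a method which overcomes both losses without knowledge of the singular terms. It applies to the generalized 3D vector Poisson equation, to the full shift vector equation in curved space, and to tensor Laplacians of any rank. For an explicit class of data we prove that the error with $\mathcal N$ unknowns is at most $C\exp[-c(\mathcal N/\ln\mathcal N)^{1/3}]$, quadrature and iteration included. This rate is optimal for the class, up to the constants. We further prove that the fields of rotating relativistic polytropes of any positive index belong to the class, provided there is no mass shedding and no ergoregion.

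## 1 Introduction

The gravitational field of a neutron star fills all space. In the (3+1)-formalism part of it is determined on each slice by elliptic equations. The minimal distortion shift [2], for instance, obeys

$$V^{i|j}{}_{|j}+\tfrac13\,(V^j{}_{|j})^{|i}+R^i{}_jV^j=S^i,\tag{1}$$

where the bar denotes the covariant derivative of the three-metric $h_{ij}$. Bonazzola, Frieben, Gourgoulhon and Marck [1] introduced a spectral solver for its flat counterpart

$$\Delta\mathbf V+\alpha\nabla(\nabla\cdot\mathbf V)=\mathbf S,\tag{2}$$

using Chebyshev polynomials in $1/r$ in the outermost domain.

Two obstacles limit the accuracy of such solvers. The first lies at infinity. Grandclément et al. [3] obtained an error $O(N_r^{-2(k-2)})$ with $N_r$ radial coefficients for a source decaying as $r^{-k}$. Exponential convergence for (2) was recovered when the source had no harmonics with $l\ge k-5$. The cause is the appearance of $\ln r$ in the solution, which also limits the puncture solver of [4].

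The second obstacle is the stellar surface, where [1] already observed a power law. Surface-fitted domains [5, 6] remove it for integer polytropic index $n$, but otherwise the density remains singular at the domain boundary. Coordinate maps which make a singular function smooth give rates between algebraic and exponential [7]. The geometric meshes of the $hp$ method yield a proven error $\exp(-c\mathcal N^{1/4})$ for point singularities in three dimensions [8].

We shall solve (1) and (2) in all space, with both obstacles present and without symmetry assumptions, with an error

$$C\exp[-c\,(\mathcal N/\ln\mathcal N)^{1/3}],\qquad\text{that is,}\qquad C\exp(-c'N_r/\ln N_r).$$

For functions of one variable such rates are familiar from double exponential transformations [9, 10]. Closest to our approach is the work of Nakatsukasa and Trefethen [11]. They approximate functions of one complex variable that continue analytically to a wedge in $\ln z$, and apply this to planar Laplace problems. Our main task is to prove a wedge continuation for solutions of three-dimensional systems with variable, singular coefficients.

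Section 2 introduces the expansion. Section 3 treats the solver and its optimality, and Section 4 shows that actual stars satisfy our regularity conditions. All results are analytical and refer to exact arithmetic. No numerical tests are reported.

## 2 Spectral methods in logarithmic coordinates

### 2.1 Coordinates and regularity conditions

Let $\omega=x/r\in S^2$, and let the stellar surface be $r=r_*(\omega)$ with $r_*$ positive and analytic. We put

$$s=\ln\frac r{r_*(\omega)},\qquad y=\ln|s|.$$

The centre, the surface and infinity lie at $s=-\infty$, $0$ and $+\infty$. On either side of the surface $s=\pm e^y$, and $y$ covers the real line.

A tensor is described by its Cartesian components $V\in\mathbb R^m$. Let $L=(L_1,L_2,L_3)$ be the real generators of the rotations of $\omega$, and define

$$w=e^{s/2}V,\qquad Zw=(\tfrac12w,\,Lw),\qquad Dw=(\partial_sw,\,Zw),\qquad\|w\|^2=\int|Dw|^2\,ds\,d\omega .$$

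This is the norm of $\mathcal H=H^1(\mathbb R\times S^2)$. For $r_*=1$ we have

$$r^{3/2}\nabla V=\omega\,(\partial_sw-\tfrac12w)-\omega\times Lw,\qquad d^3x=r^3\,ds\,d\omega,\tag{3}$$

so that $\|w\|^2=\int|\nabla V|^2d^3x$. A general $r_*$ multiplies gradient and volume element by invertible analytic factors depending only on $\omega$. The two norms are then equivalent.

For $0<\delta\le\frac12$ consider the complex domains

$$G_\delta=\{y:\ |\mathrm{Im}\,y|<\delta\,(1+\max(0,-\mathrm{Re}\,y))\},\qquad Q_\delta=\{\omega\in\mathbb C^3:\ \omega\cdot\omega=1,\ |\mathrm{Im}\,\omega|<\delta\}.$$

Thus $G_\delta$ is a strip on the right and a wedge on the left. We use two classes of fields:

- $f\in\mathcal A_\delta$ if both functions $f(\pm e^y,\omega)$ extend to bounded holomorphic functions on $G_\delta\times Q_\delta$. The norm is $\sup|f|$. Jumps at $s=0$ are allowed.
- $f\in\mathcal S_\delta$ if in addition the norm $\sup e^{\delta|s|}|f|$ is finite, where $|s|=e^{\mathrm{Re}\,y}$.

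The following criterion shows that these classes contain the usual singularities. Let $f$ be real analytic for $s\ne0$. Suppose that at each of the four ends $f=\Phi(\omega,\xi_1,\dots,\xi_k)$, with $\Phi$ analytic near $S^2\times\{0\}$ and each $\xi_i$ of the form

$$|s|^a\ln^j|s|\quad(s\to0^\pm),\qquad e^{-a|s|}s^j\quad(s\to\pm\infty),\qquad a>0,\ j=0,1,\dots\tag{4}$$

The continuations of (4) tend to zero uniformly at the corresponding end of $G_\delta$. On the remaining compact $y$-interval real analyticity suffices. Hence $f\in\mathcal A_\delta$ for small $\delta$, and $f\in\mathcal S_\delta$ if $\Phi(\omega,0)=0$ at $s=\pm\infty$.

For $f\in\mathcal A_\delta$, Cauchy's estimate gives $|\partial_yf|\le C/(1+\max(0,-\mathrm{Re}\,y))$ on $G_{\delta/2}$. Every value of $f$ on $G_{\delta'}\times Q_{\delta'}$ therefore lies within $O(\delta')$ of a value at a real point. After decreasing $\delta$ we may thus invert uniformly invertible matrix fields and take roots of uniformly positive fields.

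### 2.2 Angular expansion

Let $\Pi_l$ be the projection on spherical harmonics of degree $l$. Let $B_\sigma$ be the space of bounded holomorphic functions on $Q_\sigma$, with supremum norm $|\cdot|_\sigma$. We need three classical estimates.

Each point of $Q_\sigma$ is the image of a real point under a rotation by an imaginary angle $it$ with $|t|<\sigma$. On harmonics of degree $l$ this rotation has norm $e^{l|t|}$. With the addition theorem we get

$$|\Pi_lf|_\sigma\le\sqrt{2l+1}\;e^{\sigma l}\,\|\Pi_lf\|_{L^2(S^2)}.\tag{5}$$

Next let $f$ lie in $L^2(S^2)$ or in $\mathcal H$, and let $O_k(\phi)$ be the rotation about the $k$-th axis. Suppose that the three maps $\phi\mapsto f\circ O_k(\phi)$ extend holomorphically to $|\phi|<\varrho$, with norm at most $M$. Then $\|L_k^jf\|\le Mj!\,\varrho^{-j}$. Since $\sum L_k^2=-l(l+1)$ on degree $l$, some $k$ satisfies $\|L_k\Pi_lf\|\ge(l/\sqrt3)\|\Pi_lf\|$. The spectral theorem and Jensen's inequality give $\|L_k^j\Pi_lf\|\ge(l/\sqrt3)^j\|\Pi_lf\|$. Multiplying by $(\varrho/2)^j/j!$ and summing, we find

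$$\|\Pi_lf\|\le2M\,e^{-\varrho l/4}.\tag{6}$$

In particular the harmonic coefficients of any $f\in B_\sigma$ decay exponentially.

Finally, Cauchy's estimate along the flow of $L_k$ gives

$$|L_kf|_{\sigma'}\le\frac C{\sigma-\sigma'}\,|f|_\sigma,\qquad\sigma'<\sigma.\tag{7}$$

### 2.3 Radial expansion

Fix a degree $p\ge2$ and let $J=\lceil\log_2p\rceil$. On each side of the surface we use $2J+1$ shells, with boundaries at

$$y=-2^J,\,-2^{J-1},\dots,-2,\,-1,\,0,\,1,\,2,\dots,J.$$

The space $X_p\subset\mathcal H$ consists of the continuous functions which

1. contain only harmonics with $l\le p$;
2. are polynomials of degree at most $p$ in $y$ on each shell;
3. are independent of $s$ in the thin layer $|s|\le\exp(-2^J)$, and vanish for $|s|\ge e^J$.

Its dimension is

$$\mathcal N=m\,(p+1)^2N_r\asymp p^3\ln p,\qquad N_r=2(2J+1)p-1.\tag{8}$$

The space depends neither on $\delta$ nor on the exponents in (4), and no parity conditions are needed at the centre.

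Let $Pf$ be the Chebyshev–Lobatto interpolant of degree $p$ in $y$ of $\Pi_{\le p}f$ on each shell. If $I$ is the $y$-interval of a shell, its complex neighbourhood of radius $\delta|I|/4$ lies in $G_\delta$. Hence $G_\delta$ contains a Bernstein ellipse of the same shape around every $I$. By (5) and (6), $\Pi_{\le p}f$ and $L\Pi_{\le p}f$ converge exponentially and uniformly on $G_\delta\times S^2$. Since $|I|\ge1$, the usual Chebyshev estimate gives, on all shells,

$$|f-Pf|+|\partial_y(f-Pf)|+|L(f-Pf)|\le Ce^{-c_0p}\,\|f\|_{\mathcal A_\delta},\tag{9}$$

where $C$ and $c_0\in(0,1]$ depend only on $\delta$.

Now let $w\in\mathcal H$ satisfy $\|Dw\|_{\mathcal S_\delta}\le1$. On each side of the surface the squared norm reads

$$\int\big(e^{-y}|\partial_yw|^2+e^y|Zw|^2\big)\,dy\,d\omega .$$

Because of the weight $e^{-y}$ we do not interpolate on all shells. Let $T$ be the largest power of two not exceeding $c_0p$, with $p$ large enough that $T\ge2$. Define $v\in X_p$ as follows.

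- For $|s|\le e^{-T}$ put $v=\Pi_{\le p}w(0,\cdot)$.
- For $-T\le y\le J$ put $v=Pw$.
- On the first and last of the latter shells add a term linear in $y$, which restores continuity at $y=-T$ or $y=J$ and vanishes at the other end of that shell.

By (7), $Z\partial_sw$ is bounded. The mismatch at $y=-T$ is therefore $O(e^{-T})$ in $H^1(S^2)$. The mismatch at $y=J$ is $O(e^{-\delta p})$, because $p\le e^J\le ep^2$. The contributions to $\|w-v\|^2$ are then bounded as follows:

| Contribution | Bound |
|---|---|
| layer $\lvert s\rvert\le e^{-T}$ | $Ce^{-T}$ |
| correction at $y=-T$ | $Ce^{-2T}e^{T}$ |
| interpolation, by (9) | $Ce^{-2c_0p}(e^T+e^J)$ |
| correction at $y=J$ and tail | $Cp^2e^{-2\delta p}$ |

Since $c_0p/2<T\le c_0p$, we conclude:

**Theorem 1.** *If $w\in\mathcal H$ and $Dw\in\mathcal S_\delta$, there is $v\in X_p$ with $\|w-v\|\le Ce^{-cp}\|Dw\|_{\mathcal S_\delta}$. The constants $C,c>0$ depend only on $\delta$ and $m$.*

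## 3 Vector Poisson equation in curved space

### 3.1 Basic equations

We seek $w\in\mathcal H$ such that

$$a(w,v):=\int\langle A\,Dw,Dv\rangle\,ds\,d\omega=\int\langle F,Dv\rangle\,ds\,d\omega=:\ell(v)\qquad\text{for all }v\in\mathcal H.\tag{10}$$

The matrix $A$ and the source $F$ are real, and we assume

$$A\in\mathcal A_\delta,\qquad F\in\mathcal S_\delta,\qquad\mathrm{Re}\,a(v,v)\ge\kappa\|v\|^2,\quad\kappa>0.\tag{11}$$

The Lax–Milgram theorem gives a unique solution. Throughout this section constants depend only on $\delta$, $\kappa$, $m$ and $\|A\|:=\|A\|_{\mathcal A_\delta}$.

By (3), every bilinear form in $(\nabla V,V/r)$ with coefficients in $\mathcal A_\delta$ takes the form (10). A source $S$ is allowed if $e^{5s/2}S\in\mathcal S_\delta$. This includes all sources that are analytic in the closed star, analytic in $(1/r,\omega)$ on the closed exterior, and $O(r^{-3})$, with no restriction on their harmonics. It also includes fractional powers and logarithms as in (4).

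Three cases are of particular interest. In the last two, $h_{ij}$ is uniformly positive, and $h_{ij}$ and $r\partial_kh_{ij}$ belong to $\mathcal A_\delta$.

1. *Equation (2) with $\alpha>-1$.* The quadratic form is $\int(|\nabla\mathbf V|^2+\alpha|\nabla\cdot\mathbf V|^2)$. It is coercive because $\int|\nabla\cdot\mathbf V|^2\le\int|\nabla\mathbf V|^2$.

2. *Equation (1).* The quadratic form is $\frac12\int|\mathbb LV|_h^2\sqrt h\,d^3x$, where $(\mathbb LV)_{ij}=V_{i|j}+V_{j|i}-\frac23h_{ij}V^k{}_{|k}$. Let $h$ be asymptotically Euclidean of class $W^{2,q}$ with $q>3$. Coercivity is then a standard fact. By Gårding's inequality and Rellich's theorem it could fail only through a conformal Killing field vanishing at infinity, and such metrics admit none [12]. The curvature need not be small.

3. *The covariant Laplacian on tensors of any rank.* The form is $\int|\nabla_hV|_h^2\sqrt h\,d^3x$. Hardy's inequality applied to the scalar $|V|_h$ shows that it controls $\int|V|^2/r^2$. The Christoffel symbols are $O(1/r)$, so it also controls $\int|\nabla V|^2$.

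### 3.2 Regularity of the solution

We show that $Dw$ inherits the regularity of the source. Normalize $\|F\|_{\mathcal S_\delta}=1$.

**Continuation to a strip.** We apply complex dilation [13] and exponential weights [14] in the variable $s$. The dilation fixes the surface $s=0$, so the singularities of the data do not move.

Let $\lambda=(\tau,\phi)$ and $O=O_k(\phi)$. For real $\lambda$ put $w_\lambda(s,\omega)=w(e^\tau s,O\omega)$. Then $(Dw)(e^\tau s,O\omega)=E\,Dw_\lambda$ with $E=\mathrm{diag}(e^{-\tau},1,O)$. Hence $w_\lambda$ solves (10) with the data

$$A_\lambda=e^\tau E^TA(e^\tau s,O\omega)\,E,\qquad F_\lambda=e^\tau E^TF(e^\tau s,O\omega).$$

The dilation is the translation $y\to y+\tau$. By (11), $A_\lambda$ is therefore holomorphic near $\lambda=0$ with values in $L^\infty$, and $\|A_\lambda-A\|_\infty\le C|\lambda|$. Likewise $e^{\beta|s|}F_\lambda$ is bounded and holomorphic with values in $L^2$ for $0<\beta\le\delta/4$.

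We have $D(e^{\pm\beta|s|}v)=e^{\pm\beta|s|}(1\pm\beta\Sigma)Dv$, where $\Sigma$ is the bounded matrix with $\Sigma Dv=(\mathrm{sgn}(s)\,v,\,0)$. Consider (10) with matrix and source

$$(1+\beta\Sigma)^TA_\lambda\,(1-\beta\Sigma),\qquad e^{\beta|s|}(1+\beta\Sigma)^TF_\lambda .$$

For small fixed $\beta$ and $\varrho$, and $|\tau|,|\phi|<\varrho$, this matrix differs from $A$ by at most $\kappa/2$. The problem then has a unique solution $u_\lambda\in\mathcal H$, bounded and holomorphic in $\lambda$.

For real $\lambda$ the function $e^{-\beta|s|}u_\lambda$ satisfies the equation of $w_\lambda$ against all compactly supported test functions. It thus equals $w_\lambda$.

It follows that $u_{\tau,\phi}=u_{\tau,0}\circ O_k(\phi)$ for real $\phi$, first for real $\tau$ and then by continuation for complex $\tau$. By (6) in $\mathcal H$ and (5), $u_{\tau,0}$ is a bounded holomorphic function of $\tau$ with values in $H^1(\mathbb R;B_\sigma)$, for any $\sigma\le\varrho/8$. In particular it can be evaluated at a point $s$, with a uniform bound. The formula

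$$w(\pm e^{y_0+\tau},\cdot)=\exp(-\beta e^{y_0})\;u_{\tau,0}(\pm e^{y_0},\cdot)$$

continues $w$ to the disc of radius $\varrho$ around each real $y_0$. These continuations agree on the real axis, hence on their overlaps. We obtain

$$|w(\pm e^y,\cdot)|_\sigma\le Ce^{-\beta|s|},\qquad|\mathrm{Im}\,y|<\varrho.\tag{12}$$

**Continuation to a wedge.** Near the surface a strip is not enough, since the shells become long in $y$. We write (10) as an evolution equation in $s$ and use Ovsjannikov's iteration [15] along horizontal lines in the $y$-plane.

Split $A$ and $F$ into blocks according to $D=(\partial_s,Z)$, and introduce the flux $q$. Equation (10) becomes

$$q=A_{00}\,\partial_sw+A_{01}Zw-F_0,\qquad\partial_sq=Z^*(A_{10}\,\partial_sw+A_{11}Zw-F_1),\tag{13}$$

where $Z^*$ is the formal adjoint of $Z$.

Insert $v=\chi(s,\omega)e^{iks}\xi$ in (11), with a cutoff $\chi$ and a constant vector $\xi$, and let $k\to\infty$. This gives $\mathrm{Re}\langle A_{00}\xi,\xi\rangle\ge\kappa|\xi|^2$ at all real points with $s\neq0$. By Sec. 2.1, $A_{00}^{-1}\in\mathcal A_{\delta_1}$ for some $\delta_1\le\delta$. We take $\sigma\le\delta_1$.

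Eliminating $\partial_sw$ from (13), we find for $U=(Zw,q)$

$$\partial_sU=\mathcal Z\,(MU+f),\qquad\mathcal Z=\mathrm{diag}(Z,Z^*),\qquad M\in\mathcal A_{\delta_1},\quad f\in\mathcal S_{\delta_1}.\tag{14}$$

We know that $w\in H^1(\mathbb R;B_\sigma)$. By (7), (13) and (14), $U\in H^1(\mathbb R;B_{\sigma/2})$, so $U$ is bounded and continuous in $B_{\sigma/2}$. On each side of the surface, integration from $s=0$ gives $U=g+KU$, where

$$(KU)(y)=\pm\int_{-\infty}^0e^{y+x}\,\mathcal Z(MU)(y+x)\,dx,\qquad g(y)=U|_{s=0}\pm\int_{-\infty}^0e^{y+x}\,\mathcal Zf(y+x)\,dx .$$

The wedge $G_{\delta_1}\cap\{\mathrm{Re}\,y<0\}$ is invariant under translations to the left. These formulas therefore make sense on it, and $g$ is bounded and holomorphic there with values in $B_{\sigma/2}$.

To estimate $K^kg$, apply (7) $k$ times with steps $\sigma/(4k)$. The ordered integrals contribute $|s|^k/k!$, so that

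$$|K^kg(y)|_{\sigma/4}\le\Big(\frac{Ck}\sigma\Big)^k\frac{|s|^k}{k!}\,\sup|g|_{\sigma/2}\le(C_1|s|)^k\sup|g|_{\sigma/2},$$

where we may take $C_1\ge1$. The series $\sum_kK^kg$ is thus bounded and holomorphic on the part of the wedge where $\mathrm{Re}\,y<y_1:=-\ln(2C_1)$. On the real axis the same estimate gives $K^kU\to0$, so the sum equals $U$. By (13), $Dw$ is bounded and holomorphic there as well.

For $\mathrm{Re}\,y\ge y_1$ and $|\mathrm{Im}\,y|<\varrho/2$, Cauchy's estimates applied to (12) give $|Dw|_{\sigma/4}\le Ce^{-\beta|s|/2}$. Choose $\delta'\le\min(\sigma/4,\beta/2)$ with $\delta'(1+|y_1|)\le\varrho/2$. The two regions then cover $G_{\delta'}$, and we conclude:

**Theorem 2.** *Under (11) there are $\delta'>0$ and $C$ such that the solution of (10) satisfies $\|Dw\|_{\mathcal S_{\delta'}}\le C\|F\|_{\mathcal S_\delta}$.*

### 3.3 Numerical method

On each shell we use $3p$ Gauss–Legendre nodes in $y$. On the sphere we use the usual Gauss product rule exact to degree $3p$. The thin layer at the surface is omitted from the sums. Let $a_p$, $\ell_p$ and $(\cdot,\cdot)_p$ be the resulting discrete versions of $a$, $\ell$ and the scalar product of $\mathcal H$.

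The discrete solution $w_p\in X_p$ is defined by $a_p(w_p,v)=\ell_p(v)$ for all $v\in X_p$. It is computed from $w^0=0$ by the relaxation

$$(w^{k+1}-w^k,v)_p=\mu\,[\ell_p(v)-a_p(w^k,v)]\qquad\text{for all }v\in X_p.\tag{15}$$

The left side decouples into one radial problem for each Cartesian component and each harmonic. Its quadratic form is the discrete version of

$$\int\big(|\partial_s\psi|^2+(l+\tfrac12)^2|\psi|^2\big)\,ds .$$

There are $p+1$ distinct matrices, each of size $O(p\ln p)$ and bandwidth $O(p)$. Factoring all of them costs $O(p^4\ln p)$ operations, and so does one solution for all harmonics. The right side of (15) is evaluated by transforming to the nodes one coordinate at a time, at a cost $O(p^4)$ per shell. Given the data at the nodes, one step therefore costs $O(p^4\ln p)$ operations.

The quadrature error needs some care, because the weights $e^{\pm y}$ vary strongly within a shell. With respect to $dy\,d\omega$ the integrand of $a$ is $\langle A\,\Gamma u,\Gamma v\rangle$, where

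$$\Gamma v=(\pm e^{-y/2}\partial_yv,\ e^{y/2}Zv).$$

No shell is longer than $p$. Replacing $e^{\pm y/2}$ by its Taylor polynomial of degree $p$ about the midpoint therefore causes a *relative* error of at most

$$e^{p/4}\,\frac{(p/4)^{p+1}}{(p+1)!}\le\Big(\frac{e^{5/4}}4\Big)^p<0.88^{\,p}.$$

For $v\in X_p$ this gives a polynomial $\tilde\Gamma v$, of degree at most $2p$ in $y$ and $p$ in $\omega$, with $|\tilde\Gamma v-\Gamma v|\le0.88^p|\Gamma v|$ pointwise.

The rule has positive weights. It is exact for $\langle(PA)\tilde\Gamma u,\tilde\Gamma v\rangle$ and for $|\tilde\Gamma v|^2$. By (9) and the Cauchy–Schwarz inequality, both the integral and the sum differ from this common exact value by at most $Ce^{-cp}\|u\|\|v\|$.

The source is treated in the same way with $P(e^{y/2}F)$. Here $e^{y/2}F\in\mathcal A_\delta$, and the total length of the shells is $O(p)$. In the omitted layer, of width at most $2e^{-p}$, we have $\partial_sv=0$ and $\|Zv\|_{L^2(S^2)}\le Cp\|v\|$. Altogether, for $u,v\in X_p$,

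$$|(a-a_p)(u,v)|\le Ce^{-cp}\|u\|\|v\|,\qquad|(\ell-\ell_p)(v)|\le Ce^{-cp}\|F\|_{\mathcal S_\delta}\|v\|.\tag{16}$$

The case $A=1$ covers the scalar product.

### 3.4 Results

By (16), for large $p$ the form $a_p$ has coercivity constant $\kappa/2$ and bound $2\|A\|$, in the exact norm and in the discrete one. Hence $w_p$ exists and is unique. With $\mu=\kappa/(8\|A\|^2)$, the iteration (15) contracts in the discrete norm by the factor $(1-\kappa^2/(16\|A\|^2))^{1/2}$, independently of $p$. For (2) with $\alpha=\frac13$ and $r_*=1$ we have $\|v\|^2\le a(v,v)\le\frac43\|v\|^2$, and the choice $\mu=\frac67$ gives the factor $\frac17+O(e^{-cp})$.

Let $v$ be the approximation of $w$ provided by Theorems 1 and 2, and put $d=w_p-v$. As in Strang's lemma,

$$\tfrac\kappa2\|d\|^2\le a_p(d,d)=a(w-v,d)+(a-a_p)(v,d)+(\ell_p-\ell)(d)\le Ce^{-cp}\|F\|_{\mathcal S_\delta}\|d\|.$$

This bounds $\|w-w_p\|$. For a pointwise bound write $w-w_p=(1-\Pi_{\le p})w+\Pi_{\le p}(w-w_p)$. The first term is exponentially small by Theorem 2, (5) and (6). The second is at most $Cp\,\|w-w_p\|$, by the addition theorem and the Sobolev inequality in $s$. Using (8), we arrive at our main result.

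**Theorem 3.** *Under (11), for all sufficiently large $p$,*

$$\|w-w_p\|+\sup|w-w_p|\le Ce^{-cp}\,\|F\|_{\mathcal S_\delta}\le C\exp\!\big[-c'(\mathcal N/\ln\mathcal N)^{1/3}\big]\,\|F\|_{\mathcal S_\delta}.$$

*The iteration (15) attains this accuracy in $O(p)$ steps and $O(p^5\ln p)$ operations.*

In physical terms, this bounds the gradient of the error in $L^2(\mathbb R^3)$, and $r^{1/2}$ times the error uniformly in space.

We next show that the logarithm cannot be removed. Let $p\ge3$, $\Lambda=\ln p$ and $\zeta=\ln(1+s)$. Let $Y_1,Y_2,\dots$ be a real orthonormal basis of the harmonics with $l\le p$. Consider the space $\mathcal Y_p$ of functions which vanish for $s<0$ and have the form

$$w=s^2e^{-s}\sum_{1\le k\le p\Lambda}\ \sum_j c_{kj}\,\sin(2\pi k\zeta/\Lambda)\,Y_j(\omega)\qquad(s>0).$$

Its dimension is $m(p+1)^2\lfloor p\ln p\rfloor$.

On the period $1\le\zeta\le1+\Lambda$ we have $1\le s\le ep$ and $ds\ge d\zeta$. Orthogonality therefore gives $\|w\|\ge e^{-Cp}|c|$.

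For $y\in G_\delta$, either $|\arg s|<1$ or $|s|<1/e$. In both cases $|\mathrm{Im}\,\zeta|\le1$, so the sines and their derivatives are bounded by $e^{Cp}$. Moreover $\cos1>\frac12\ge\delta$, so $e^{-s}$ supplies the required decay. With (5) we get

$$\|A\,Dw\|_{\mathcal S_\delta}\le e^{Cp}|c|\le e^{C'p}\|w\|.$$

Now $w$ solves (10) with $F=A\,Dw$. The set $\mathcal K$ of solutions with $\|F\|_{\mathcal S_\delta}\le1$ thus contains the ball of radius $e^{-C'p}$ in $\mathcal Y_p$.

Choose the least $p$ with $\dim\mathcal Y_p>\mathcal N$, so that $p\le C(\mathcal N/\ln\mathcal N)^{1/3}$. We follow the argument of [16]. By the Borsuk–Ulam theorem, any continuous map $\mathcal K\to\mathbb R^{\mathcal N}$ takes equal values at two antipodal points on the boundary of this ball. Any reconstruction misses one of them by at least the radius.

**Theorem 4.** *Let $A$ satisfy (11) and let $\mathcal N\ge2$. For every continuous map $\mathcal E:\mathcal K\to\mathbb R^{\mathcal N}$ and every map $\mathcal R:\mathbb R^{\mathcal N}\to\mathcal H$,*

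$$\sup_{w\in\mathcal K}\|w-\mathcal R(\mathcal Ew)\|\ge\exp\!\big[-C(\mathcal N/\ln\mathcal N)^{1/3}\big].$$

*In particular this holds for best approximation from any $\mathcal N$-dimensional space.*

An accuracy $\varepsilon$ on this class therefore requires, and is attained with, a number of unknowns of order $\ln^3(1/\varepsilon)\ln\ln(1/\varepsilon)$. This compares with a power of $1/\varepsilon$ for the general estimate of [3], and with $\ln^4(1/\varepsilon)$ for geometric meshes [8]. The $hp$ theory works with a larger class, essentially with analyticity in a strip of the variable $\ln r$. Our gain comes from the wedges supplied by Theorem 2.

## 4 Rotating relativistic stars

### 4.1 Basic equations

In applications the coefficients and sources come from a solution of the nonlinear field equations. We now verify our regularity conditions for such solutions. Consider

$$g^{ij}(u)\,\partial_i\partial_ju=W(u)[\nabla u,\nabla u]+\chi\,H^n\,\Theta(x,u),\qquad H=\hat H(x,u),\qquad n>0,\tag{17}$$

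where $W$ is quadratic in $\nabla u$ and $\chi$ is the characteristic function of the star.

The Einstein equations of a stationary, rigidly rotating polytrope have this form in harmonic coordinates adapted to its symmetries. There $u$ collects the metric components, and the first integral of the fluid equations gives the log-enthalpy $H$. Energy density and pressure equal $H^n$ times analytic functions of $H$. Newtonian polytropes are also included.

Let $u\in C^2(\mathbb R^3)$ solve (17). We make three assumptions.

1. For $k\le3$, $\partial^k(u-u_\infty)=O(r^{-1-k})$ at infinity, and $g^{ij}(u_\infty)=\delta^{ij}$.
2. Near the closure of the range of $u$, the functions $g^{ij}$ and $W$ are analytic and $g^{ij}$ is positive definite. Near the graph of $u$ over the closed star, $\Theta$ and $\hat H$ are analytic.
3. The star is $r<r_*(\omega)$, with $r_*$ positive and merely continuous. Inside it $H>0$. On the surface $H=0$ and $\partial_rH<0$.

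Positivity of $g^{ij}$ excludes an ergoregion, and $\partial_rH<0$ excludes the mass shedding limit. The rotation may be rapid and the field strong.

Schauder theory gives $u\in C^{2,\nu}$ with $\nu=\min(n,\frac12)$. Away from the surface $u$ is analytic, as is any such solution of an analytic elliptic system [17]. Only the surface and infinity remain to be examined.

### 4.2 Results

**Analyticity along the surface.** We combine a hodograph transformation [18] with the parameter method of [19]. Use $t=-H$ as radial coordinate in a shell $|t|\le t_0$, and regard $z=(r,u)$ as a function of $(t,\omega)$. Put $d=(\partial_t,L)$ and $\mathcal L=g^{ij}\partial_i\partial_j$. The chain rule gives

$$\mathcal L=\gamma^{ab}d_ad_b+(\mathcal Lt)\,\partial_t+b^kL_k .$$

The gradients $\nabla t$ and $\nabla u$, and hence $\gamma$ and $b$, are analytic functions of $(\omega,z,dz)$. By (17), the quantities $\mathcal Lu$, $\mathcal Lr$ and $\mathcal Lt=-\mathcal L[\hat H(x,u)]$ can be expressed without second derivatives. Therefore

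$$\gamma^{ab}d_ad_bz=\Phi+(-t)_+^n\,\Psi,\tag{18}$$

with $\gamma,\Phi,\Psi$ analytic in $(\omega,z,dz)$. The principal part is scalar and elliptic, and the singular factor is now a known function of $t$ alone.

Linearize (18) at $z$. The principal coefficients are $C^1$ and the others are Hölder continuous, with bounds independent of $t_0$. Integration by parts and Poincaré's inequality in $t$ show that the Dirichlet problem is injective for small $t_0$. By Schauder theory it is then an isomorphism in $C^{2,\nu'}$, where we fix $0<\nu'<\nu$.

The rotated functions $z\circ O_k(\phi)$ depend continuously on real $\phi$ in $C^{2,\nu'}$. They solve rotated versions of (18), whose coefficients are holomorphic in $\phi$. Their boundary values at $t=\pm t_0$ are holomorphic in $\phi$ too, since $u$ is analytic there. The holomorphic implicit function theorem extends $\phi\mapsto z\circ O_k(\phi)$ to a complex disc.

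Now apply (5) and (6) at fixed $t$ to $z$, $\partial_tz$, $\partial_t^2z$ and the Hölder quotients in $t$ of the latter. This gives $z\in C^2([-t_0,t_0];B_\sigma)$ for some $\sigma>0$. In particular $r_*=r|_{t=0}$ is analytic.

**Expansion in the depth.** Since $\gamma^{00}>0$, the vector $U=(z,\partial_tz,Lz)$ satisfies a system

$$\partial_tU=\mathcal F\big(\omega,U,LU,(-t)_+^n\big),$$

with $\mathcal F$ analytic, and affine in its last two arguments. Let $U_0=U|_{t=0}$. For complex parameters $|\xi|,|\eta|<1$ consider

$$\partial_\vartheta\,\mathcal U=\xi\,\mathcal F(\omega,\mathcal U,L\,\mathcal U,\eta\,\vartheta^n),\qquad\mathcal U|_{\vartheta=0}=U_0.\tag{19}$$

We use Nishida's theorem [20] for a scale of Banach spaces with norms $|\cdot|_\sigma$, $\sigma\le\sigma_0$. Its hypotheses are that the right side is continuous in $\vartheta$, is bounded at $U_0$, and has Lipschitz constant $C/(\sigma-\sigma')$ from $|\cdot|_\sigma$ to $|\cdot|_{\sigma'}$ on a fixed ball around $U_0$. It then gives a unique $C^1$ solution in each smaller norm, on an interval $[0,\vartheta_0]$ determined by these constants.

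By (7) the hypotheses hold for small $\sigma_0$ in the scale of bounded holomorphic functions of $(\omega,\xi,\eta)$. The solution of (19) is thus holomorphic in $\xi$ and $\eta$. For real $\xi<0$ and $\eta=|\xi|^n$, the function $U(\xi\vartheta)$ also solves (19). Uniqueness in the scale $B_\sigma$ yields

$$U(t)=\mathcal U\big(\vartheta_0;\ \xi=t/\vartheta_0,\ \eta=|t/\vartheta_0|^n\big).$$

Inside the star $U$ is therefore an analytic function of $(t,|t|^n,\omega)$. Outside, the choice $\eta=0$ shows that it is analytic in $(t,\omega)$.

For $\xi=0$ we have $\mathcal U\equiv U_0$. Inside the star it follows that $s=t\,k(t,|t|^n,\omega)$, with $k$ analytic and $k(0,0,\omega)>0$. The map $(t,\eta)\mapsto(tk,\eta k^n)$ is analytically invertible near the origin, and it sends $(t,|t|^n)$ to $(s,|s|^n)$. Hence $u$, $\nabla u$ and $H^n$ are analytic functions of $(s,|s|^n,\omega)$. The exterior is treated in the same way without $\eta$. Criterion (4) thus holds on both sides.

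**Spatial infinity.** Put $V=u-u_\infty$ and $s'=\ln(r/r_0)\ge0$, with $r_0$ large. Multiplied by $r^2$, equation (17) becomes

$$(\partial_{s'}^2+\partial_{s'}+\Delta_\omega)V=\mathcal Q .$$

Here $\mathcal Q$ is analytic, at least quadratic in $V$ and its first two derivatives, and has no explicit dependence on $s'$.

We work with the norm $\|e^{3s'/4}V\|_{C^{2,\nu}}$ on the half cylinder. The Dirichlet problem for the left side is an isomorphism, by Schauder theory and the maximum principle with the barrier $r^{-3/4}$. The norm of $V$ is $O(1/r_0)$. For large $r_0$ the linearization at $V$ is therefore an isomorphism too.

By assumption 1, the functions $V(e^\tau s',O_k(\phi)\omega)$ depend continuously on small real $(\tau,\phi)$ in this norm. Their equations and boundary values are holomorphic in $(\tau,\phi)$, so the implicit function theorem applies again. Exactly as for (12), $V$ and its first derivatives with respect to $(s',\omega)$ continue to $|\arg s'|<\varrho$, $\omega\in Q_\sigma$, with the bound $Ce^{-3|s'|/4}$.

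The difference $s-s'$ is a bounded analytic function of $\omega$. The same bound thus holds for large $|s|$ in a narrower sector of the variable $s$, and there $D(e^{s/2}V)=O(e^{-|s|/4})$. At the centre, criterion (4) applies because $u$ is analytic in $x=r_*(\omega)e^s\omega$. We conclude:

**Theorem 5.** *Under assumptions 1–3, and for every $n>0$, the stellar surface is analytic. Near it, $u$ is an analytic function of $(s,|s|^n,\omega)$ inside and of $(s,\omega)$ outside. For some $\delta>0$,*

$$u,\ \ r\nabla u,\ \ \chi H^n\in\mathcal A_\delta,\qquad D\big(e^{s/2}(u-u_\infty)\big)\in\mathcal S_\delta .$$

Surface expansions of this kind have been studied for spherical stars, where the equations are ordinary differential equations [21, 22].

By Theorem 1, the field $e^{s/2}(u-u_\infty)$ of the star is approximated in $X_p$ with an error $Ce^{-cp}$. The operators of Sec. 3.1 built on its three-metric satisfy (11). So do the sources formed from the matter terms and from terms quadratic in $\nabla u$. Theorem 3 therefore applies on these backgrounds for any $n>0$, whereas the rapid convergence in [6] requires an integer index at the surface.

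## 5 Conclusion

We have given a spectral solver for the shift vector equation and related tensor equations on curved, asymptotically flat slices. A logarithmic number of shells in the variable $\ln|\ln(r/r_*)|$ resolves the logarithms at infinity and the fractional powers at the stellar surface. The number of unknowns exceeds that for an analytic problem in a cube by only a factor $\ln\ln(1/\varepsilon)$, and this factor is unavoidable for the class considered.

The results are asymptotic. We have not optimized the constants, nor determined the accuracy at which the method overtakes existing codes. The analysis covers a single smooth interface and linear equations. Theorem 5 establishes the regularity of nonlinear equilibrium models, but not the convergence of an iteration that computes them.

## References

1. S. Bonazzola, J. Frieben, E. Gourgoulhon, J. A. Marck, *Spectral methods in general relativity — toward the simulation of 3D-gravitational collapse of neutron stars*, arXiv preprint (April 1996).
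2. L. Smarr, J. W. York, Phys. Rev. D **17** (1978) 2529.
3. P. Grandclément, S. Bonazzola, E. Gourgoulhon, J.-A. Marck, J. Comput. Phys. **170** (2001) 231; gr-qc/0003072.
4. M. Ansorg, B. Brügmann, W. Tichy, Phys. Rev. D **70** (2004) 064011; gr-qc/0404056.
5. S. Bonazzola, E. Gourgoulhon, J.-A. Marck, Phys. Rev. D **58** (1998) 104020.
6. M. Ansorg, A. Kleinwächter, R. Meinel, Astron. Astrophys. **405** (2003) 711; astro-ph/0301173.
7. R. P. Macedo, J. A. Valiente Kroon, *Spectral methods for the spin-2 equation near the cylinder at spatial infinity*, arXiv:1803.03980.
8. M. Feischl, Ch. Schwab, Numer. Math. **144** (2020) 323.
9. H. Takahasi, M. Mori, Publ. RIMS Kyoto Univ. **9** (1974) 721.
10. M. Sugihara, Math. Comp. **72** (2003) 767.
11. Y. Nakatsukasa, L. N. Trefethen, SIAM J. Numer. Anal. **59** (2021) 2801; arXiv:2010.01807.
12. D. Maxwell, Commun. Math. Phys. **253** (2005) 561; gr-qc/0307117.
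13. J. Aguilar, J. M. Combes, Commun. Math. Phys. **22** (1971) 269.
14. J. M. Combes, L. Thomas, Commun. Math. Phys. **34** (1973) 251.
15. L. V. Ovsjannikov, Dokl. Akad. Nauk SSSR **163** (1965) 819.
16. R. DeVore, R. Howard, C. Micchelli, Manuscripta Math. **63** (1989) 469.
17. C. B. Morrey, Amer. J. Math. **80** (1958) 198.
18. D. Kinderlehrer, L. Nirenberg, J. Spruck, J. Analyse Math. **34** (1978) 86.
19. S. Angenent, Proc. Roy. Soc. Edinburgh A **115** (1990) 91.
20. T. Nishida, J. Differential Geom. **12** (1977) 629.
21. C. Hunter, Mon. Not. R. Astron. Soc. **328** (2001) 839.
22. T. Makino, *On spherically symmetric solutions of the Einstein–Euler equations*, arXiv:1410.1234.
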